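# A Complete Proof Method for Almost-Sure Innermost Termination with Annotated Dependency Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kassing, Dollase, and Giesl showed that a probabilistic term rewrite system is almost-surely innermost terminating (iAST) iff its annotated dependency pairs (ADPs) are. This criterion does not say whether the resulting ADP problem can be solved. We give an iAST system with three rules on which every sequence of their processors fails, even if polynomials are replaced by arbitrary non-negative real measures. Then we strengthen the criterion to a *complete proof method*: a system is iAST iff one application of a new *discount processor* removes all annotations. The interpretations of this processor approximate the termination probability of every term arbitrarily well, and a transfinite variant solves every iAST ADP problem. We also refine the criterion to single dependency pairs, which makes all classical reduction pairs available for probabilistic rewriting.

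## 1 Introduction

The *dependency pair* (DP) framework [1,7] proves termination of a term rewrite system (TRS) by extracting its function calls and simplifying the resulting problem with *processors*. It is complete in two senses. First, its chain criterion is an equivalence, so nothing is lost when passing from rules to DPs. Second, every terminating TRS has a reduction pair that orients all its DPs strictly [1], so a proof always exists.

The rules of a *probabilistic* TRS (PTRS) choose among several right-hand sides at random [2,5]. Such a system is *almost-surely terminating* (AST) if it stops with probability 1, however its non-determinism is resolved. It is *iAST* if this holds for all innermost evaluations.

Kassing and Giesl [11] transferred DPs to iAST, with a criterion that is only sufficient. Kassing, Dollase, and Giesl [10] obtained completeness in the first sense by introducing *annotated dependency pairs* (ADPs). Since then, ADPs have been extended to full rewriting [12], to more general algebras and a subterm criterion [13], and to expected runtimes [15]. There are also techniques to disprove AST [14].

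To our knowledge, completeness in the second sense has remained open. Interpretations of terms are complete for *strong* AST [2], but this notion demands a bounded expected runtime and excludes even the symmetric random walk. For AST itself, there are complete supermartingale rules for imperative programs [17], which measure the program state as a whole. The ADP framework instead measures each call separately and adds up the results.

In this paper, we show that such sums cannot yield a complete method (Thm. 9), and we present a processor that does (Thm. 14). It multiplies the values of parallel calls and discounts annotated steps by a factor $\gamma<1$. Discounting is taken from the $\gamma$-scaled submartingales of [18,19], and products are familiar from generating functions of branching processes [8]. Families of certificates that approach a termination probability also occur in [16,17]. Our contribution is to turn these ideas into conditions on individual ADPs and to prove that they are complete for all PTRSs, including those with nested calls, overlaps, and non-linear rules.

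Sect. 2 recalls the ADP framework. In Sect. 3, we refine its chain criterion so that classical techniques can delete single annotations. Sect. 4 shows that the framework remains incomplete even then. Sect. 5 introduces the discount processor and states the completeness theorems, and Sect. 6 concludes. All proofs are in App. A, and App. B explains why componentwise orders on vectors do not suffice.

## 2 The ADP Framework

We use the standard notation of term rewriting [3] and the definitions of [10]. A *PTRS* $\mathcal R$ is a finite set of rules $\ell\to\{p_1:r_1,\dots,p_k:r_k\}$ over a finite signature $\Sigma$. Here, $\ell$ is not a variable, the $r_j$ only contain variables of $\ell$, and the $p_j>0$ add up to 1. The root symbols of left-hand sides are *defined*. A *call* is an instance $\ell\sigma$ of a left-hand side whose proper subterms are normal forms. For a call $\ell\sigma$, an *innermost step* rewrites $C[\ell\sigma]$ to $\{p_j:C[r_j\sigma]\}_j$.

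A *rewrite sequence tree* (RST) $\mathfrak T$ has nodes $v$ labeled with a probability $p_v$ and a term $t_v$. The root has probability 1. Each inner node forms an innermost step with its children, where probabilities are multiplied along edges. Leaves need not be normal forms. Let $|\mathfrak T|$ be the total probability of the leaves, and let
$$\Pr\nolimits_{\mathcal R}(t)=\inf\{\,|\mathfrak T| \;:\; \mathfrak T\text{ is an RST with root term }t\,\}.$$
Then $\mathcal R$ is *iAST* iff $\Pr_{\mathcal R}(t)=1$ for all $t$.

The signature $\Sigma^\sharp$ extends $\Sigma$ by an *annotated* copy $f^\sharp$ of each defined symbol $f$. We write $\mathsf G$ for $\mathsf g^\sharp$, etc. The term $t^\sharp$ results from annotating the root of $t$, and $\sharp_{\mathcal D}(t)$ results from annotating all its defined symbols. The operation $\flat$ deletes all annotations. In sums, $t\trianglelefteq_\sharp r$ ranges over the terms $\flat(r|_\pi)$, once for each annotated position $\pi$ of $r$.

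An *ADP* $\ell\to\{p_1:r_1,\dots,p_k:r_k\}^m$ is a rule with a flag $m\in\{\mathsf{true},\mathsf{false}\}$ whose right-hand sides may contain annotations. An *ADP problem* $\mathcal P$ is a finite set of ADPs. Forgetting annotations and flags yields its *underlying PTRS*, which determines its calls.

Let $s=C[s']$, where $\flat(s')=\ell\sigma$ is a call. Let $C'=C$ if $m=\mathsf{true}$. Otherwise, let $C'$ result from $C$ by deleting the annotations above the hole. The ADP rewrites $s$ to

- $\{p_j:C'[r_j\sigma]\}_j$ if the root of $s'$ is annotated (a **p**-step), and
- $\{p_j:C'[\flat(r_j)\sigma]\}_j$ otherwise (an **r**-step).

A *$\mathcal P$-tree* is built from these steps like an RST. It is a *chain tree* if each infinite path has infinitely many **p**-steps. The problem $\mathcal P$ is *iAST* if $|\mathfrak T|=1$ for all chain trees $\mathfrak T$. The *canonical* problem $\mathcal{DP}(\mathcal R)$ results from $\mathcal R$ by replacing each $r_j$ with $\sharp_{\mathcal D}(r_j)$ and setting all flags to $\mathsf{true}$.

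**Theorem 1 (Chain Criterion [10]).** *A PTRS $\mathcal R$ is iAST exactly if the ADP problem $\mathcal{DP}(\mathcal R)$ is iAST.*

A *processor* maps $\mathcal P$ to a finite set of ADP problems. It is *sound* if iAST of all results implies iAST of $\mathcal P$, and *complete* if the converse holds. A problem is *solved* if finitely many processor applications leave only problems without annotations. Such problems are trivially iAST.

The framework of [10] has processors for the dependency graph, usable terms, usable rules, reduction pairs, probability removal, and rewriting. Its appendix adds three instantiation processors. The size of the probabilities is only exploited by the reduction pair processor, whose essential requirement is the following.

**Definition 2 (Expected-Sum Step).** Let $\mathcal P=\mathcal P_\ge\uplus\mathcal P_>$. Replacing $\mathcal P$ by $\mathcal P_\ge\cup\flat(\mathcal P_>)$ is an *expected-sum step* if there is a function $V$ from terms to $\mathbb R_{\ge0}$ such that, for each ADP $\ell\to\{p_j:r_j\}_j^m$ and each call $\ell\sigma$,
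$$V(\ell\sigma)\;\ge\;\sum_j p_j\sum_{t\trianglelefteq_\sharp r_j}V(t\sigma),\tag{E}$$
and $V(\ell\sigma)>0$ whenever the ADP is in $\mathcal P_>$.

Every application of the reduction pair processor of [10] is such a step: let $V(t)$ be the polynomial of $t^\sharp$ with all variables set to 0. The same holds for other algebras, as in [13], whenever the sums are formed in $\mathbb R_{\ge0}$. Def. 2 omits the further conditions needed for soundness, since we only use it for negative results.

## 3 A Chain Criterion for Single Dependency Pairs

An expected-sum step deletes all annotations of an ADP together. This is too coarse if one of them is harmless for a non-probabilistic reason.

*Example 3.* Consider the ADP
$$\mathsf g(\mathsf s(x))\to\{\tfrac12:\mathsf c(\mathsf G(\mathsf s(x)),\mathsf G(\mathsf s(x))),\ \tfrac12:\mathsf G(x)\}^{\mathsf{true}}.$$
We write $n$ for $\mathsf s^n(\mathsf 0)$. Condition (E) requires $V(\mathsf g(n+1))\ge V(\mathsf g(n+1))+\frac12V(\mathsf g(n))$. Hence $V(\mathsf g(n))=0$ for all $n$, and no expected-sum step deletes an annotation.

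We therefore regard each annotation as a DP of its own. Let $\mathrm{np}(\mathcal P)$ be the ordinary TRS of all rules $\ell\to\flat(r_j)$ that stem from ADPs with the flag $\mathsf{true}$.

**Definition 4 (DPs and Chains).** A *DP* of $\mathcal P$ consists of an ADP $\ell\to\{p_j:r_j\}_j^m\in\mathcal P$, an index $j$, and an annotated position $\pi$ of $r_j$. We write it as $\ell^\sharp\to t^\sharp$, where $t=\flat(r_j|_\pi)$.

An infinite sequence of DPs $\ell_i^\sharp\to t_i^\sharp$ is a *chain* if there are calls $\ell_i\sigma_i$ such that each $t_i^\sharp\sigma_i$ rewrites to $\ell_{i+1}^\sharp\sigma_{i+1}$ by finitely many innermost $\mathrm{np}(\mathcal P)$-steps. For a set $S$ of DPs, $\mathcal P|_S$ results from $\mathcal P$ by keeping only the annotations in $S$.

Chains contain no probabilities, so they can be analyzed with the classical DP framework.

**Theorem 5 (Chain Criterion for Single DPs).** *Let $S_1,\dots,S_n$ with $n\ge0$ be sets of DPs of $\mathcal P$ such that every chain has a suffix that lies in one $S_i$. Then $\mathcal P$ is iAST iff all $\mathcal P|_{S_i}$ are iAST. So $\mathrm{Proc}_{\mathtt{CH}}(\mathcal P)=\{\mathcal P|_{S_1},\dots,\mathcal P|_{S_n}\}$ is sound and complete.*

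The probability removal processor of [10] gives access to classical techniques only if all ADPs are non-probabilistic. Thm. 5 has no such restriction. For instance, strictly decreasing DPs occur only finitely often in a chain, which yields the following.

**Corollary 6 (Classical Reduction Pairs).** *Let $(\succsim,\succ)$ be any reduction pair in the sense of [7], e.g., one based on a path order. If all rules of $\mathrm{np}(\mathcal P)$ are in $\succsim$ and all DPs are in ${\succsim}\cup{\succ}$, then deleting the annotations of the DPs in $\succ$ is sound and complete.*

The same argument applies to the subterm criterion of [9].

*Example 7.* In Ex. 3, the argument of $\mathsf G$ never grows along a chain, and it shrinks with $\mathsf G(\mathsf s(x))\to\mathsf G(x)$. So Thm. 5 replaces $\mathsf G(x)$ by $\mathsf g(x)$. The reduction pair processor of [10] then finishes the proof by mapping $\mathsf G$ to 1 and all other symbols to 0.

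## 4 Limits of Expected Sums

One might hope that classical arguments and expected sums are complete in combination. To refute this, we let the argument in Ex. 3 grow, but make each increase unlikely.

*Example 8.* Let $\mathcal R_{\mathsf{casc}}$ be the orthogonal PTRS with the following canonical ADPs:
$$\mathsf g(x)\to\{\tfrac12:\mathsf c(\mathsf G(x),\mathsf G(x)),\ \tfrac12:\mathsf H(x,\mathsf 0)\}^{\mathsf{true}}\tag{1}$$
$$\mathsf h(\mathsf s(x),y)\to\{\tfrac12:\mathsf H(x,\mathsf s(\mathsf s(y))),\ \tfrac12:\mathsf 0\}^{\mathsf{true}}\tag{2}$$
$$\mathsf h(\mathsf 0,y)\to\{1:\mathsf G(\mathsf s(y))\}^{\mathsf{true}}\tag{3}$$
The call $\mathsf h(n,0)$ reaches $\mathsf g(2n+1)$ with probability $2^{-n}$ and stops otherwise. Intuitively, the probability $d(n)$ that $\mathsf g(n)$ diverges satisfies
$$d(n)=\tfrac12\bigl(2d(n)-d(n)^2\bigr)+\tfrac12\,2^{-n}d(2n+1).$$
So $d(n)^2=2^{-n}d(2n+1)$, and iterating this equation forces $d(n)=0$. Ex. 13 will give a formal proof of iAST.

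In this calculation, the linear occurrences of $d(n)$ cancel. Termination depends on the quadratic term, which has no counterpart in (E).

**Theorem 9 (Incompleteness of the ADP Framework).** *$\mathcal R_{\mathsf{casc}}$ is iAST, but $\mathcal{DP}(\mathcal R_{\mathsf{casc}})$ cannot be solved by the processors of [10]. This remains true if one adds all expected-sum steps, the processor $\mathrm{Proc}_{\mathtt{CH}}$, and any subterm criterion that requires an argument projection to decrease weakly on all DPs.*

## 5 Discounting ADPs

To retain the quadratic term, we assign a *mass* in $[0,1]$ to each annotated term. It will be a lower bound on the probability that only finitely many discounted **p**-steps occur. Terms without annotations have mass 1, an annotation can lower the mass, and the masses of parallel subterms are multiplied. Since a call may inspect the results of its arguments, terms are interpreted by vectors, from which the mass is read off.

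A *cone* is a non-empty subset of a real vector space that is closed under addition and under multiplication with non-negative reals. A *cone preorder* is a preorder that is preserved by these operations. A map between cones is *linear* if it commutes with them.

**Definition 10 (Mass Interpretation).** A *mass interpretation* $I$ consists of

- a cone $A$ with a cone preorder $\sqsubseteq$ and a linear monotonic map $\|\cdot\|:A\to\mathbb R_{\ge0}$,
- an element $x_I\in A$ with $\|x_I\|=1$ for each variable $x$, and
- a map $f_I:A^n\to A$ for each $n$-ary $f\in\Sigma^\sharp$, which is linear and monotonic in each argument,

such that

- **(M1)** $\|f_I(a_1,\dots,a_n)\|=\|a_1\|\cdots\|a_n\|$ for all $f\in\Sigma$, and
- **(M2)** $f^\sharp_I(a_1,\dots,a_n)\sqsubseteq f_I(a_1,\dots,a_n)$ for all defined $f$.

We write $I(s)$ for the value of the term $s$. Moreover, $a\sqsubseteq_{\mathsf{true}}b$ means $a\sqsubseteq b$, and $a\sqsubseteq_{\mathsf{false}}b$ means $\|a\|\le\|b\|$.

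As in the reduction pair processor, each ADP yields one inequality for its **r**-steps and one for its **p**-steps.

**Definition 11 (Orientation).** Let $\mathcal P=\mathcal P_\ge\uplus\mathcal P_>$. A mass interpretation $I$ *orients* $(\mathcal P,\mathcal P_>)$ if there is a $0<\gamma<1$ such that, for each $\alpha=\ell\to\{p_j:r_j\}_j^m\in\mathcal P$ and each call $\ell\sigma$,

- **(O1)** $I(\ell\sigma)\sqsubseteq_m\sum_jp_j\,I(\flat(r_j)\sigma)$, and
- **(O2)** $I(\ell^\sharp\sigma)\sqsubseteq_m\gamma_\alpha\sum_jp_j\,I(r_j\sigma)$.

Here, $\gamma_\alpha=\gamma$ if $\alpha\in\mathcal P_>$, and $\gamma_\alpha=1$ otherwise.

It suffices to check these inequalities for all assignments of elements of mass 1 to the variables. For $m=\mathsf{false}$, (O1) always holds and (O2) only compares two numbers. So orientation benefits from the usable rules processor, which sets the flag to $\mathsf{false}$ for ADPs that are not needed below annotations.

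**Theorem 12 (Discount Processor).** *Let $\mathcal P=\mathcal P_\ge\uplus\mathcal P_>$. Suppose that for every call $u$ and every $\varepsilon>0$, some $I$ with $\|I(u^\sharp)\|>1-\varepsilon$ orients $(\mathcal P,\mathcal P_>)$. Then $\mathrm{Proc}_{\mathtt D}(\mathcal P)=\{\mathcal P_\ge\cup\flat(\mathcal P_>)\}$ is sound and complete.*

*Example 13.* In (1)–(3), no defined symbol occurs below an annotation. So the usable rules processor sets all flags to $\mathsf{false}$.

Let $A$ consist of the finite non-negative combinations of unit vectors $e_0,e_1,\dots$. It is ordered componentwise, and the mass is the sum of the components. The constant $\mathsf 0$ and all variables are mapped to $e_0$, and $\mathsf s_I(e_n)=e_{n+1}$. The maps $\mathsf c_I,\mathsf g_I,\mathsf h_I$ send all tuples of unit vectors to $e_0$. For a function $v:\mathbb N\to[0,1]$, let
$$\mathsf G_I(e_n)=(1-v(n))\,e_0,\qquad \mathsf H_I(e_x,e_y)=\bigl(1-2^{-x}v(2x+y+1)\bigr)\,e_0.$$
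By multilinear extension, this is a mass interpretation where every term without annotations denotes a unit vector.

Let $\mathcal P_>=\{(1)\}$. For (2) and (3), Condition (O2) holds with equality. For (1) and $\gamma=1/(1+\lambda)$ with $\lambda>0$, it reads
$$(1+\lambda)(1-v(n))\;\le\;1-v(n)+\tfrac12\bigl(v(n)^2-2^{-n}v(2n+1)\bigr).$$
This holds if $v(n)=1$ or $v(n)^2=2^{-n}v(2n+1)+2\lambda$. So we choose a bound $B$, set $v(n)=1$ for $n\ge B$, and define by downward recursion
$$v(n)=\min\Bigl\{1,\sqrt{2^{-n}v(2n+1)+2\lambda}\Bigr\}\qquad\text{for }n<B.$$

Fix $n$, let $n_i=2^i(n+1)-1$, and let $J$ be the number of $i\ge0$ with $n_i<B$. Since $n_i/2^{i+1}\ge\frac14$ for $i\ge1$, we have
$$\lim_{\lambda\to0}v(n)=\prod_{i<J}2^{-n_i/2^{i+1}}\le2^{-(J-1)/4}.$$
For $B\to\infty$ we have $J\to\infty$. Hence, the mass of any given annotated call can be made arbitrarily close to 1, and $\mathrm{Proc}_{\mathtt D}$ deletes the annotations of (1).

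Now no chain is left, because (2) decreases the first argument of $\mathsf H$ and no DP can follow (3). So Thm. 5 with $n=0$ completes the proof that $\mathcal R_{\mathsf{casc}}$ is iAST.

Our main theorem shows that the discount processor succeeds on every iAST system. Call a mass interpretation *finite* if $A\subseteq\mathbb R^d$ for some $d$ and both $A$ and $\sqsubseteq$ are given by finitely many linear inequalities.

**Theorem 14 (Completeness of the Proof Method).** *Let $\mathcal R$ be any PTRS.*

*(a) For every term $t$,*
$$\Pr\nolimits_{\mathcal R}(t)=\sup\bigl\{\,\|I(\sharp_{\mathcal D}(t))\| \;:\; I\text{ orients }(\mathcal{DP}(\mathcal R),\mathcal{DP}(\mathcal R))\,\bigr\}.$$

*(b) The following are equivalent:*

1. *$\mathcal R$ is iAST.*
2. *$\mathcal{DP}(\mathcal R)$ is iAST.*
3. *$\mathcal{DP}(\mathcal R)$ is solved by one application of $\mathrm{Proc}_{\mathtt D}$.*
4. *Every ADP problem with underlying PTRS $\mathcal R$ is solved by one application of $\mathrm{Proc}_{\mathtt D}$.*

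*In both parts, finite interpretations suffice. Their coefficients can be chosen rational if the probabilities of $\mathcal R$ are rational.*

The equivalence of Statements 1 and 2 is Thm. 1. Statement 3 adds that a proof always exists, and Statement 4 shows that it still exists after any changes to annotations and flags. Part (a) also covers systems that are not iAST: whenever $\Pr_{\mathcal R}(t)>q$, a single finite interpretation certifies this.

Thm. 14 leaves out ADP problems that are iAST although their underlying PTRS is not. There, **r**-steps may generate arbitrarily large arguments before the next **p**-step, and then no fixed discount factor need be close enough to 1. To cover these problems too, we replace the factor $\gamma$ by an operator that uses up an ordinal budget.

**Definition 15 (Graded Interpretation).** A *graded interpretation* $I$ consists of a cone $A$ with two cone preorders ${\sqsubseteq_{\mathsf{true}}}\subseteq{\sqsubseteq_{\mathsf{false}}}$, elements $x_I\in A$ for the variables, multilinear maps $f_I$ for $f\in\Sigma^\sharp$, and a linear map $\tau:A\to A$. In addition, it has a linear $\sqsubseteq_{\mathsf{false}}$-monotonic map $\|\cdot\|_\xi:A\to\mathbb R_{\ge0}$ for each $\xi$ below some ordinal $\kappa$. We require:

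- **(G1)** All $f_I$ are $\sqsubseteq_{\mathsf{true}}$-monotonic, those with $f\in\Sigma$ are also $\sqsubseteq_{\mathsf{false}}$-monotonic, and (M2) holds for $\sqsubseteq_{\mathsf{true}}$.
- **(G2)** $f_I(\dots,\tau a,\dots)=\tau f_I(\dots,a,\dots)$ for all $f\in\Sigma^\sharp$.
- **(G3)** $\|I(s)\|_\xi\le1$ for all annotated terms $s$, and $\|\tau a\|_\xi\le\sup_{\eta<\xi}\|a\|_\eta$ for all $a\in A$, where $\sup\varnothing=0$.

We say that $I$ *orients* $\mathcal P$ if (O1) and (O2) hold with $\tau$ in place of $\gamma_\alpha$.

**Theorem 16 (Completeness for Arbitrary ADP Problems).** *An ADP problem is iAST iff it is oriented by a graded interpretation $I$ with $\sup_{\xi<\kappa}\|I(s)\|_\xi=1$ for all annotated terms $s$.*

So the processor that returns $\varnothing$ when given one such interpretation is sound, and it solves every iAST problem.

## 6 Conclusion

The chain criterion of [10] is complete, but its processors are not, and no choice of real-valued measures in expected sums repairs this. With the discount processor, a PTRS is iAST iff its canonical ADP problem can be solved. With graded interpretations, every iAST problem can be solved. Thm. 5 also allows existing classical orders to be used on probabilistic problems.

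As in the non-probabilistic case, completeness asserts that suitable interpretations exist. Our proofs construct them from the rewrite relation and do not give a practical way to find them. We have not implemented the new processors. A natural next step is to synthesize parameterized families of interpretations like the one in Ex. 13.

## References

1. T. Arts, J. Giesl. Termination of term rewriting using dependency pairs. *Theor. Comput. Sci.* 236, 2000.
2. M. Avanzini, U. Dal Lago, A. Yamada. On probabilistic term rewriting. *Sci. Comput. Program.* 185, 2020. arXiv:1802.09774.
3. F. Baader, T. Nipkow. *Term Rewriting and All That.* Cambridge University Press, 1998.
4. Ä. Baumeler, S. Wolf. The space of logically consistent classical processes without causal order. *New J. Phys.* 18, 2016. arXiv:1507.01714.
5. O. Bournez, F. Garnier. Proving positive almost-sure termination. *RTA*, 2005.
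6. L. Dubins, A. Maitra, R. Purves, W. Sudderth. Measurable, nonleavable gambling problems. *Israel J. Math.* 67, 1989.
7. J. Giesl, R. Thiemann, P. Schneider-Kamp, S. Falke. Mechanizing and improving dependency pairs. *J. Autom. Reason.* 37, 2006.
8. T. E. Harris. *The Theory of Branching Processes.* Springer, 1963.
9. N. Hirokawa, A. Middeldorp. Tyrolean Termination Tool: Techniques and features. *Inf. Comput.* 205, 2007.
10. J.-C. Kassing, S. Dollase, J. Giesl. A complete dependency pair framework for almost-sure innermost termination of probabilistic term rewriting. *FLOPS*, 2024. Full version: arXiv:2309.00344.
11. J.-C. Kassing, J. Giesl. Proving almost-sure innermost termination of probabilistic term rewriting using dependency pairs. *CADE*, 2023. arXiv:2305.11741.
12. J.-C. Kassing, J. Giesl. Annotated dependency pairs for full almost-sure termination of probabilistic term rewriting. arXiv:2408.06768, 2024.
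13. J.-C. Kassing, J. Giesl. The annotated dependency pair framework for almost-sure termination of probabilistic term rewriting. *Sci. Comput. Program.*, 2026. arXiv:2412.20220.
14. J.-C. Kassing, H. Nagel, A. Schlecht, J. Giesl. Disproving (positive) almost-sure termination of probabilistic term rewriting via random walks. arXiv:2602.16522, 2026.
15. J.-C. Kassing, L. Spitzer, J. Giesl. Dependency pairs for expected innermost runtime complexity and strong almost-sure termination of probabilistic term rewriting. *PPDP*, 2025. arXiv:2507.12918.
16. S. Kura, H. Unno, T. Tsukada. Supermartingales for unique fixed points: A unified approach to lower bound verification. *PLDI*, 2026. arXiv:2504.04132.
17. R. Majumdar, V. R. Sathiyanarayana. Sound and complete proof rules for probabilistic termination. *POPL*, 2025. arXiv:2404.19724.
18. T. Takisaka, Y. Oyabu, N. Urabe, I. Hasuo. Ranking and repulsing supermartingales for reachability in probabilistic programs. *ATVA*, 2018. arXiv:1805.10749.
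19. N. Urabe, M. Hara, I. Hasuo. Categorical liveness checking by corecursive algebras. *LICS*, 2017.

# Appendix

## A Proofs

A $\mathcal P$-tree induces a probability measure $\mathbb P$ on its maximal paths, where the paths through $v$ have total probability $p_v$. Let $N$ be the number of **p**-steps on a path. We first remove the side condition on chain trees, using the cutting idea of [10].

**Lemma 17 (Counting p-Steps).** *$\mathcal P$ is iAST iff $\mathbb P(N=\infty)=0$ in every $\mathcal P$-tree.*

*Proof.* In a chain tree we have $|\mathfrak T|=1-\mathbb P(N=\infty)$, which shows "if".

Now let $\delta=\mathbb P(N=\infty)>0$ in some $\mathcal P$-tree. For each $n\ge1$, choose a depth $d_n$ such that the following event has probability at most $\delta/2^{n+1}$: we have $N=\infty$, but fewer than $n$ of the first $d_n$ steps are **p**-steps. For all $n$, turn each node of depth $d_n$ into a leaf if it is preceded by fewer than $n$ **p**-steps. The result is a chain tree whose infinite paths have probability at least $\delta/2$. ∎

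We will often *replay* trees. Let $\mathcal P'$ result from $\mathcal P$ by deleting annotations. Applicability of an ADP does not depend on annotations. So by using corresponding ADPs at the same positions, we can turn a $\mathcal P$-tree into a $\mathcal P'$-tree and vice versa, starting from any root term with the same $\flat$-image.

If the annotated positions at the root of the $\mathcal P'$-tree are among those at the root of the $\mathcal P$-tree, then by induction this holds at every node. So each **p**-step of the former is a **p**-step of the latter. By Lemma 17, *every processor that only deletes annotations is complete.*

### A.1 Single Dependency Pairs

*Proof of Thm. 5.* *Completeness:* The processor only deletes annotations.

*Soundness:* Take a $\mathcal P$-tree with $\mathbb P(N=\infty)>0$ and consider one path. An annotation at position $\pi$ stays there until one of the following happens:

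- It is *consumed* by a **p**-step at $\pi$.
- It is deleted by a step strictly above $\pi$, since matching substitutions contain no annotations.
- It is deleted by a step strictly below $\pi$ with the flag $\mathsf{false}$.

Each **p**-step consumes one annotation. This annotation either belongs to the root term or was created by an earlier **p**-step through some DP $d$. In the latter case, we draw an edge labeled with $d$ from the earlier to the later step. This yields a finitely branching forest with finitely many roots.

If $N=\infty$, then the forest has an infinite branch by König's lemma. Between the creation and the consumption of an annotation, its subterm is only changed by steps strictly below it that have the flag $\mathsf{true}$. After applying $\flat$, these are innermost $\mathrm{np}(\mathcal P)$-steps. So the labels of the branch form a chain, which has a suffix in some $S_i$.

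Hence, each path with $N=\infty$ has a node $v$ and an index $i$ such that the **p**-step at $v$ has infinitely many descendants along edges labeled in $S_i$. There are only countably many pairs $(v,i)$. So for one of them, this event has positive probability.

Take the subtree at $v$, rescale its probabilities, and keep only the annotation consumed at $v$ in its root term. Replay it with $\mathcal P|_{S_i}$. By induction along each path, the step at $v$ and all its descendants along $S_i$-edges remain **p**-steps. Indeed, their annotations are still created, and the replay uses the same positions and flags. So $\mathbb P(N=\infty)>0$ in the replay, and $\mathcal P|_{S_i}$ is not iAST by Lemma 17. ∎

If $S_1$ contains all DPs, the proof yields a variant of the Starting Lemma of [10,11].

**Corollary 18 (Starting with One Call).** *If $\mathcal P$ is not iAST, then some $\mathcal P$-tree with $\mathbb P(N=\infty)>0$ has a root term $C[u^\sharp]$, where $u$ is a call and $C$ has no annotations.*

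### A.2 Incompleteness

*Proof of Thm. 9.* Ex. 13 shows that $\mathcal R_{\mathsf{casc}}$ is iAST. Let $n_i=2^i-1$. *Stage $i$* consists of the calls
$$\mathsf g(n_i),\quad\mathsf h(n_i,0),\quad\mathsf h(n_i-1,2),\quad\dots,\quad\mathsf h(0,2n_i).$$
For such a call $u$, let $\iota(u)$ be the instance of (1), (2), or (3) with left-hand side $u$. If we list the stages one after another, then the annotated subterms of $\iota(u)$ are the next call in the list and, for $u=\mathsf g(n_i)$, two copies of $u$.

We say that $\mathcal P$ *contains the cascade* if

- all its left-hand sides have the root $\mathsf g$ or $\mathsf h$, and
- there is an $i_0$ such that, for each $u$ of a stage $\ge i_0$, $\iota(u)$ is an instance of some $\alpha_u\in\mathcal P$, ignoring flags.

In this case, each such $u$ is a call of $\mathcal P$. Moreover, $\alpha_u$ contains an annotation, and all defined symbols on its right-hand sides are annotated.

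The initial problem contains the cascade. We show that whenever a processor is applied to a problem that contains the cascade, one of its results does too, possibly with a larger $i_0$. Then the problem can never be solved. The first condition is always preserved, because new left-hand sides are instances of old ones.

*Expected-sum steps.* For $i\ge i_0$, (E) gives $V(\mathsf g(n_i))\ge V(\mathsf g(n_i))+\frac12V(\mathsf h(n_i,0))$. So $V(\mathsf h(n_i,0))=0$. By (E) again, $V$ vanishes on the remaining calls of stage $i$ and on $\mathsf g(n_{i+1})$. Hence, for all $u$ of stages $>i_0$, we have $V(u)=0$ and thus $\alpha_u\notin\mathcal P_>$.

*The processor $\mathrm{Proc}_{\mathtt{CH}}$.* Go through the calls $u$ of stages $\ge i_0$ in order. For each of them, list all DPs of $\alpha_u$, ending with the one that leads to the next call. This is a chain, so it has a suffix in one of the chosen sets $S$. Then $\alpha_u\in\mathcal P|_S$ for all $u$ of sufficiently high stages.

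*Dependency graph.* For each strongly connected component $\mathcal Q$, this processor returns $\mathcal Q\cup\flat(\mathcal P\setminus\mathcal Q)$. The ADPs of the above chain form an infinite path in the graph and in any over-approximation of it. The graph is finite, so this path eventually stays in one component.

*Usable terms and usable rules.* The first processor keeps an annotated subterm if, under a substitution that makes the left-hand side a call, it rewrites to a call of an ADP with annotations. For the subterms of $\alpha_u$, this happens in zero steps. The second processor only changes flags.

*Probability removal and subterm criteria.* These are not applicable. The ADP $\alpha_{\mathsf g(n_i)}$ has two right-hand sides, and the only argument of $\mathsf G$ grows without bound along the above chain.

*Rewriting.* This processor replaces one ADP that has a defined symbol without annotation on a right-hand side. So it does not replace any $\alpha_u$.

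*Instantiation processors.* Each of them replaces one ADP $\alpha$ with left-hand side $\ell$ by instances $\alpha\delta$ and a copy with possibly fewer annotations. Let $\ell'$ be the left-hand side of a renamed ADP $\alpha'$ of $\mathcal P$. The $\delta$ are those most general unifiers of the following pairs for which $\ell\delta$ and $\ell'\delta$ are calls:

- For *instantiation*: $\ell^\sharp$ and $\mathrm{Cap}(t^\sharp)$, where $t$ is an annotated subterm of $\alpha'$.
- For *forward instantiation*: $t^\sharp$ and $\mathrm{Cap}(\ell'^\sharp)$, where $t$ is an annotated subterm of $\alpha$.
- For *rule overlap instantiation*: $\ell'$ and a subterm of one chosen annotated subterm $t$ of $\alpha$, including $t$ itself.

Here, $\mathrm{Cap}$ replaces certain subterms by fresh variables. Let $\alpha=\alpha_u$ and $\iota(u)=\alpha\sigma$, where $u$ has a stage $>i_0$. In the first case, take $\alpha'=\alpha_{u'}$ for the predecessor $u'$ of $u$, and let $t$ be the subterm that yields $u$. In the other two cases, take $\alpha'=\alpha_{u'}$ for $u'=t\sigma$.

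In each case, $\sigma$ extends to a unifier that maps $\ell$ to $u$ and $\ell'$ to $u'$. So the most general unifier $\delta$ exists. The terms $\ell\delta$ and $\ell'\delta$ are calls, because their instances $u$ and $u'$ are. Thus, the result contains $\alpha\delta$, and $\iota(u)$ is an instance of it. ∎

### A.3 Soundness of Discounting

Every mass interpretation satisfies (G1), where $\sqsubseteq_{\mathsf{false}}$-monotonicity follows from (M1). Moreover, multiplication by $\gamma_\alpha$ satisfies (G2). So the next lemma can treat both kinds of interpretations together.

**Lemma 19 (From ADPs to Steps).** *Let $I$ be an orienting mass interpretation or graded interpretation, and let $\alpha$ rewrite $s$ to $\{p_j:s_j\}_j$. Then $I(s)\sqsubseteq_{\mathsf{false}}\sum_jp_j\,\theta I(s_j)$. Here, $\theta$ is the identity for an **r**-step. For a **p**-step, it is $\gamma_\alpha$ or $\tau$, respectively.*

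*Proof.* Let $C'$, $\ell\sigma$, and $m$ be as in Sect. 2. By (G1), deleting annotations can only increase a value w.r.t. $\sqsubseteq_{\mathsf{true}}$. So $I(s)\sqsubseteq_{\mathsf{true}}I(C'[\ell^\sharp\sigma])$ for a **p**-step, and $I(s)\sqsubseteq_{\mathsf{true}}I(C'[\ell\sigma])$ for an **r**-step.

The context $C'$ induces a linear map on $A$ that commutes with $\theta$. This map is $\sqsubseteq_m$-monotonic, since for $m=\mathsf{false}$ all symbols above the hole are in $\Sigma$. Apply it to (O2) or (O1), respectively, and use ${\sqsubseteq_{\mathsf{true}}}\subseteq{\sqsubseteq_{\mathsf{false}}}$. ∎

Let $N_>$ be the number of **p**-steps with ADPs from $\mathcal P_>$ on a path.

**Lemma 20 (Mass is a Lower Bound).** *If the mass interpretation $I$ orients $(\mathcal P,\mathcal P_>)$, then $\|I(s)\|\le\mathbb P(N_><\infty)$ in every $\mathcal P$-tree with root term $s$.*

*Proof.* Every term $s'$ satisfies $\|I(s')\|\le\|I(\flat(s'))\|=1$. Let $X_n$ be the term after $n$ steps, or the last term if the path is shorter. Let $N_n$ count the **p**-steps with $\mathcal P_>$ among the first $n$ steps. Lemma 19 and induction on $n$ give
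$$\|I(s)\|\le\mathbb E\bigl[\gamma^{N_n}\|I(X_n)\|\bigr]\le\mathbb E[\gamma^{N_n}].$$
On paths with $N_>=\infty$ we have $\gamma^{N_n}\to0$. So the claim follows by bounded convergence. ∎

*Proof of Thm. 12.* *Completeness:* The processor only deletes annotations.

*Soundness:* If $\mathcal P$ is not iAST, take the tree of Cor. 18. By (M1), $\|I(C[u^\sharp])\|=\|I(u^\sharp)\|$ for every mass interpretation $I$. So the assumption and Lemma 20 imply $\mathbb P(N_><\infty)=1$.

The tree has countably many nodes. Hence, there is a node $v$ such that, with positive probability, a path passes through $v$, has $N=\infty$, and has no **p**-step with $\mathcal P_>$ from $v$ on. Take the rescaled subtree at $v$, and turn every node that performs a **p**-step with $\mathcal P_>$ into a leaf. The **r**-steps of $\alpha$ and $\flat(\alpha)$ coincide. So we obtain a $(\mathcal P_\ge\cup\flat(\mathcal P_>))$-tree with $\mathbb P(N=\infty)>0$, and Lemma 17 applies. ∎

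### A.4 Completeness of Discounting

**Lemma 21 (Finite Interpretations).** *Let $\mathcal P$ have the underlying PTRS $\mathcal R$, let $t_0$ be a term without annotations, and let $\varepsilon>0$. Some finite mass interpretation $I$ orients $(\mathcal P,\mathcal P)$ and satisfies $\|I(s)\|>\Pr_{\mathcal R}(t_0)-\varepsilon$ whenever $\flat(s)=t_0$. It is rational if the probabilities of $\mathcal R$ are.*

*Proof.* Here, "step" means innermost $\mathcal R$-step. Each reducible term has at least one and only finitely many steps.

**1. Bounding the number of steps.** For normal forms $t$, let $q_i(t)=1$ for all $i$. For reducible $t$, let $q_0(t)=0$ and
$$q_{i+1}(t)=\min\Bigl\{\sum_jp_j\,q_i(t_j)\;:\;t\text{ has a step to }\{p_j:t_j\}_j\Bigr\}.$$
The $q_i$ increase to a limit $q$. As the minimum is finite, $q(t)=\min\sum_jp_j\,q(t_j)$ for reducible $t$.

Let $\mathfrak T$ be the RST for $t_0$ that takes a step attaining this minimum at every reducible term. If we cut $\mathfrak T$ at any depth, the sum of $p_v\,q(t_v)$ over the leaves of the cut tree is $q(t_0)$. Since $q=1$ on normal forms, we get $q(t_0)\ge|\mathfrak T|\ge\Pr_{\mathcal R}(t_0)$. So we can fix $L\in\mathbb N$ and a rational $0<\gamma<1$ with $\gamma^Lq_L(t_0)>\Pr_{\mathcal R}(t_0)-\varepsilon$.

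**2. A weight function with finite support.** Let $K$ be the finite set of all subterms of terms reachable from $t_0$ in at most $L$ steps. For all $i$, let $w_i(t)=0$ if $t\notin K$, and let $w_i(t)=1$ if $t\in K$ is a normal form. For reducible $t\in K$, let $w_0(t)=0$ and
$$w_{i+1}(t)=\gamma\,\min\sum_jp_j\,w_i(t_j),$$
where the minimum again ranges over the steps of $t$. By induction, $w_i\le w_{i+1}\le1$. We claim that $w=w_L$ has the following properties:

- **(W1)** $w(t)\le\gamma\sum_jp_j\,w(t_j)$ for every step from $t$ to $\{p_j:t_j\}_j$.
- **(W2)** $w(f(t_1,\dots,t_n))\le w(t_1)\cdots w(t_n)$.
- **(W3)** $w(t_0)\ge\gamma^Lq_L(t_0)$.

(W1) follows from $w_L\le w_{L+1}$. For (W3), induction on $i\le L$ shows $w_i(t)\ge\gamma^iq_i(t)$ for all $t$ that are reachable from $t_0$ in at most $L-i$ steps.

We prove (W2) for all $w_i$ by induction on $i$. Let $t=f(t_1,\dots,t_n)$. We may assume $t\in K$, so all its arguments are in $K$. If they are all normal forms, the product is 1. Otherwise, some $t_b$ is reducible, and hence $w_0(t)=0$. For the induction step, take a step from $t_b$ to $\{p_j:t_{b,j}\}_j$ that attains the minimum in $w_{i+1}(t_b)$. It is also a step of $t$. Thus,
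$$w_{i+1}(t)\le\gamma\sum_jp_j\,w_i(t_{b,j})\prod_{b'\ne b}w_i(t_{b'})\le\prod_{b'}w_{i+1}(t_{b'}).$$

**3. The interpretation.** For $t\in K$, let $e_t$ be the corresponding unit vector in $\mathbb R^K$. For $t\notin K$, let $e_t=0$. Since $K$ is closed under subterms, there are multilinear maps $\hat f$ and linear forms $w_C$ on $\mathbb R^K$ with
$$\hat f(e_{t_1},\dots,e_{t_n})=e_{f(t_1,\dots,t_n)},\qquad w_C(e_t)=w(C[t])$$
for all terms and all contexts $C$ without annotations. Only finitely many $w_C$ are non-zero. Let $\square$ be the empty context. We define
$$A=\{(z,c)\in\mathbb R_{\ge0}^K\times\mathbb R_{\ge0}\;:\;w_\square(z)\le c\},\qquad\|(z,c)\|=c,$$
$$(z,c)\sqsubseteq(z',c')\iff c\le c'\ \text{ and }\ w_C(z)\le w_C(z')\text{ for all }C.$$
Let $x_I=(e_x,1)$. For $a_b=(z_b,c_b)$ and $z=\hat f(z_1,\dots,z_n)$, let
$$f_I(a_1,\dots,a_n)=(z,\;c_1\cdots c_n),\qquad f^\sharp_I(a_1,\dots,a_n)=(z,\;w_\square(z)).$$

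These maps are multilinear, and (M1) holds by definition. By (W2) and multilinearity, $w_\square(z)\le\prod_bw_\square(z_b)\le\prod_bc_b$. So both maps take values in $A$, and (M2) holds.

For monotonicity, fix all arguments but the $b$-th. Then $z_b\mapsto w_C(z)$ is a non-negative combination of forms $w_{C[f(t_1,\dots,\square,\dots,t_n)]}$, so it is monotonic. The case $C=\square$ also covers the last component of $f^\sharp_I$. Hence, $I$ is a finite mass interpretation, and it is rational if the probabilities are.

**4. Orientation.** For every $s$, we have $I(s)=(e_{\flat(s)},c)$ with $c\ge w(\flat(s))$. Here, $c=1$ if $s$ has no annotations, and $c=w(\flat(s))$ if its root is annotated.

Consider an ADP and a call $\ell\sigma$. For each $C$, there is a step from $C[\ell\sigma]$ to $\{p_j:C[\flat(r_j)\sigma]\}_j$. So (W1) gives
$$w_C(e_{\ell\sigma})\le\gamma\sum_jp_j\,w_C(e_{\flat(r_j)\sigma}).$$
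This settles the first components in both (O1) and (O2). In (O1), both masses are 1. In (O2), we have
$$\|I(\ell^\sharp\sigma)\|=w(\ell\sigma)\le\gamma\sum_jp_j\,w(\flat(r_j)\sigma)\le\gamma\sum_jp_j\,\|I(r_j\sigma)\|.$$
So both conditions hold for $\sqsubseteq$, and thus for either flag. Finally, $\flat(s)=t_0$ implies $\|I(s)\|\ge w(t_0)>\Pr_{\mathcal R}(t_0)-\varepsilon$ by (W3). ∎

*Proof of Thm. 14.* (a) By Lemma 21, the supremum is at least $\Pr_{\mathcal R}(t)$, even for finite interpretations.

Conversely, let $\mathfrak T$ be an RST for $t$. Perform its steps with $\mathcal{DP}(\mathcal R)$, starting from $\sharp_{\mathcal D}(t)$. Then every reducible subterm with a defined root is annotated. This holds initially. It is preserved because all flags are $\mathsf{true}$, all defined symbols on right-hand sides are annotated, and variables are instantiated by normal forms. So every step is a **p**-step. Lemma 20 gives $\|I(\sharp_{\mathcal D}(t))\|\le\mathbb P(N<\infty)=|\mathfrak T|$ for every orienting $I$.

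(b) Lemma 21, applied to each call $t_0=u$, shows $1\Rightarrow4$. The implication $4\Rightarrow3$ is trivial, $3\Rightarrow2$ follows from Thm. 12, and $2\Rightarrow1$ follows from Thm. 1. ∎

### A.5 Arbitrary ADP Problems

*Proof of Thm. 16.* *Soundness:* We show by induction on $\xi$ that $\|I(s)\|_\xi\le\mathbb P(N<\infty)$ in every $\mathcal P$-tree with root term $s$. Then Lemma 17 yields iAST.

Let $Z$ contain the nodes that perform the first **p**-step of a path. Let $v\in Z$ rewrite to $\{p_j:s_j\}_j$. By Lemma 19, (G3), and the induction hypothesis,
$$\|I(t_v)\|_\xi\le\sum_jp_j\sup_{\eta<\xi}\|I(s_j)\|_\eta\le\mathbb P(N<\infty\mid\text{the path visits }v).$$
Next, apply Lemma 19 to all **r**-steps among the first $n$ steps that precede the first **p**-step. With the bound 1 from (G3), this gives
$$\|I(s)\|_\xi\le\sum_{v\in Z,\ \mathrm{depth}(v)<n}p_v\,\|I(t_v)\|_\xi\;+\;\mathbb P(\text{no }\mathbf p\text{-step among the first }n\text{ steps}).$$
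For $n\to\infty$, we obtain $\|I(s)\|_\xi\le\mathbb P(0<N<\infty)+\mathbb P(N=0)$.

*Completeness:* Let $\mathcal P$ be iAST. In this part, trees may also contain steps with a single child that just delete one annotation. We count them as **r**-steps. Omitting them and replaying the other steps preserves all **p**-steps. So $\mathbb P(N=\infty)=0$ holds for these trees too.

**1. A transfinite iteration.** We use an iteration of the kind known from gambling theory [6]. Let $y$ map annotated terms to $[0,1]$. On a path, let $Y$ be the value of $y$ directly after the first **p**-step, or 1 if there is none. Let $(\Phi y)(s)$ be the infimum of $\mathbb E[Y]$ over all trees with root term $s$. Define
$$y_{<\xi}=\sup_{\eta<\xi}y_\eta,\qquad y_\xi=\Phi y_{<\xi}.$$
Since $\Phi$ is monotonic, $y_\xi$ increases with $\xi$. These functions lie in a fixed set, so some $\zeta$ satisfies $y_\zeta=y_{<\zeta}$. Then $y=y_\zeta$ is a fixed point of $\Phi$.

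Assume that $\delta=1-y(s_0)>0$ for some $s_0$. We build a tree for $s_0$ in rounds $n=1,2,\dots$. At each term $s$ reached directly after $n-1$ **p**-steps, attach a tree with $\mathbb E[Y]\le y(s)+\delta/2^{n+1}$, cut after its first **p**-step.

Let $D_n$ be the value of $1-y$ directly after the $n$-th **p**-step, or 0 if $N<n$, and let $D_0=\delta$. Then $\mathbb E[D_n]\ge\mathbb E[D_{n-1}]-\delta/2^{n+1}$. Thus $\mathbb P(N\ge n)\ge\mathbb E[D_n]\ge\delta/2$ for all $n$, a contradiction. Hence $y_\zeta=1$.

**2. The interpretation.** Let $\kappa=\zeta+1$. Let $A$ consist of the finite formal non-negative combinations of pairs $(n,s)$, where $n\in\mathbb N$ and $s$ is an annotated term. We extend the following definitions (multi)linearly:
$$x_I=(0,x),\qquad f_I\bigl((n_1,s_1),\dots,(n_b,s_b)\bigr)=\bigl(n_1+\dots+n_b,\;f(s_1,\dots,s_b)\bigr),$$
$$\tau(n,s)=(n+1,s),\qquad\|(0,s)\|_\xi=y_\xi(s),\qquad\|(n+1,s)\|_\xi=\sup_{\eta<\xi}\|(n,s)\|_\eta.$$
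Then $I(s)=(0,s)$ and $\|I(s)\|_\zeta=1$, and (G2) holds. Each $\|(n,s)\|_\xi$ increases with $\xi$. So suprema commute with finite sums, which gives (G3).

For every step from $s$ to $\{p_j:s_j\}_j$, we have
$$\|(n,s)\|_\xi\le\sum_jp_j\,\|(n+o,s_j)\|_\xi,\tag{4}$$
where $o=1$ for a **p**-step and $o=0$ for an **r**-step. For $n=0$, this follows by restricting the infimum in $\Phi$ to trees that begin with this step. For larger $n$, it follows by induction, taking suprema.

For an annotated context $C$ and $n\in\mathbb N$, let $C_n$ be the linear map $(n',s)\mapsto(n+n',C[s])$. Let $a\sqsubseteq_m b$ iff $\|C_na\|_\xi\le\|C_nb\|_\xi$ for all $\xi$, $n$, and $C$. For $m=\mathsf{false}$, we only admit contexts without annotations above the hole.

Then ${\sqsubseteq_{\mathsf{true}}}\subseteq{\sqsubseteq_{\mathsf{false}}}$, and the empty context shows that each $\|\cdot\|_\xi$ is monotonic. Composing $C_n$ with $f_I$ in one argument gives a non-negative combination of maps of the same form. If $f\in\Sigma$, this adds no annotation above the hole. So the monotonicity claims of (G1) hold. (M2) follows from (4) for deletion steps.

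Finally, let $C$ be a context admitted for the flag of an ADP. The ADP rewrites $C[\ell\sigma]$ to $\{p_j:C[\flat(r_j)\sigma]\}_j$ by an **r**-step, and it rewrites $C[\ell^\sharp\sigma]$ to $\{p_j:C[r_j\sigma]\}_j$ by a **p**-step. So (4) yields (O1) and (O2). ∎

## B Limits of Componentwise Orders

For automation, it would be convenient to use only $A=\mathbb R_{\ge0}^d$ with the componentwise order, as for matrix interpretations. We show that Thm. 14 fails under this restriction, even for ground PTRSs.

We use a Boolean function from the theory of processes without causal order [4]. For $y\in\{0,1\}^3$, let $\omega_i(y)=(1-y_{i+1})\,y_{i+2}$, with indices modulo 3. For all $x\in\{0,1\}$ and $y\in\{0,1\}^3$, let $\mathcal R_{\mathsf{cyc}}$ have the rules
$$\mathsf e\to\{\tfrac12:\mathsf a(x,0),\ \tfrac12:\mathsf a(x,1)\},$$
$$\mathsf f\bigl(\mathsf a(\omega_1(y),y_1),\,\mathsf a(\omega_2(y),y_2),\,\mathsf a(\omega_3(y),y_3)\bigr)\to\{1:\mathsf f(\mathsf e,\mathsf e,\mathsf e)\}.$$
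So each $\mathsf e$ makes a guess $x$ and tosses a coin, and the loop continues only if all three guesses are correct.

**Proposition 22 (Componentwise Orders are Incomplete).** *$\mathcal R_{\mathsf{cyc}}$ is iAST. But if a mass interpretation $I$ on $\mathbb R_{\ge0}^d$ with the componentwise order orients $(\mathcal{DP}(\mathcal R_{\mathsf{cyc}}),\mathcal{DP}(\mathcal R_{\mathsf{cyc}}))$, then $\|I(u^\sharp)\|=0$ for every call $u$ with root $\mathsf f$.*

*Proof.* In $\mathsf f(\mathsf e,\mathsf e,\mathsf e)$, the $\mathsf e$ that is rewritten first makes its guess before the other two coins are tossed. So each round is followed by another one with conditional probability at most $\frac34$. Hence $N<\infty$ almost surely in every tree that starts with a single annotated call. Cor. 18 and Thm. 1 give iAST.

We need the known fact that for all functions $g_1,g_2,g_3:\{0,1\}\to\{0,1\}$, the equations $y_i=g_i(\omega_i(y))$ have a solution. To see this, start with $y_i=g_i(0)$ for all $i$. If all $\omega_i(y)$ are 0, we are done. Otherwise, $y_{i+1}=0$ and $y_{i+2}=1$ for some $i$. Then $\omega_i=1$ and $\omega_{i+1}=\omega_{i+2}=0$, regardless of $y_i$. So it suffices to change $y_i$ to $g_i(1)$.

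Let $z=I(\mathsf E)$ and $b^{x,y}=I(\mathsf a(x,y))$ for bits $x,y$. By (M2) and (O1), $2z\le b^{x,0}+b^{x,1}$ for both $x$. Fix coordinates $c_1,c_2,c_3$. Then there are probability distributions $\rho_i(\cdot\mid x)$ on $\{0,1\}$ with $b^{x,y}_{c_i}\ge2z_{c_i}\,\rho_i(y\mid x)$. Thus,
$$\sum_{y\in\{0,1\}^3}\prod_ib^{\omega_i(y),y_i}_{c_i}\;\ge\;8\,z_{c_1}z_{c_2}z_{c_3}\sum_{y\in\{0,1\}^3}\prod_i\rho_i(y_i\mid\omega_i(y))\;\ge\;8\,z_{c_1}z_{c_2}z_{c_3}.$$
For the last inequality, draw the values $g_i(x)$ independently from $\rho_i(\cdot\mid x)$. The second sum is then the expected number of solutions of the above equations, so it is at least 1.

The trilinear form $T=\|\mathsf F_I(\cdot,\cdot,\cdot)\|$ has non-negative coefficients. Summing over all coordinates with these coefficients, and then applying (O2), gives
$$8\,T(z,z,z)\;\le\;\sum_u\|I(u^\sharp)\|\;\le\;8\gamma\,T(z,z,z),$$
where $u$ ranges over the eight calls with root $\mathsf f$. Since $\gamma<1$, all these quantities are 0. ∎
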